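\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{oss}[teo]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\rad}{\mathrm{rad}}

\title{Isophasal deformations of real potentials in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the scattering phase does not determine a real potential in $\R^3$ up to isometries, not even locally. We construct infinite-dimensional analytic families of smooth, exponentially decaying, pairwise non-congruent real potentials with the same scattering phase, heat trace, eigenvalues and resonances.

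For any prescribed rate of decay, such families pass through a dense set of smooth compactly supported potentials.
\end{abstract}

\section{Introduction}

Let $V$ be a real, bounded and rapidly decaying function on $\R^3$. When a plane wave with wavenumber $k>0$ and direction $\omega\in\mathbb S^2$ meets the potential $V$, the resulting field $u$ solves
\begin{equation}
\left\{\begin{array}{ll}
-\Delta u+Vu=k^2u&\text{in }\R^3\\
u=\rme^{\rmi kx\cdot\omega}+u^s&\text{in }\R^3\\
\partial_ru^s-\rmi ku^s=o(1/r)&\text{as }r=|x|\to\infty.
\end{array}\right.
\end{equation}
The far fields of $u^s$, as $\omega$ varies, make up the \emph{scattering matrix} $S_V(k)$, a unitary operator on $L^2(\mathbb S^2)$. It is classical that the family of these operators determines $V$. Here we retain only the number $\det S_V(k)$, whose argument is the \emph{scattering phase}. For the continuous spectrum of $-\Delta+V$, this function plays the role of the eigenvalue counting function.

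Two potentials are \emph{isophasal} if their scattering phases agree for all $k>0$. They are \emph{congruent} if one is obtained from the other by an isometry of $\R^3$. Congruent potentials are isophasal. We ask whether the converse holds, or at least whether every continuous isophasal deformation is a rigid motion.

In dimension $1$ both answers are negative, as the Korteweg--de Vries flow shows; see \cite{Zwo,Kor} for compactly supported examples. In higher dimension, the known constructions rely on group actions and give up either the Euclidean metric or the reality of the potential. Gordon and Perry \cite{GP} found continuous families of isophasal metrics on $\R^n$, $n\geq9$. Isophasal potentials for non-Euclidean metrics are given in \cite{GPS}. Christiansen \cite{Chr06,Chr08} constructed large families of isophasal complex potentials, see also \cite{Aut}.

For real potentials on Euclidean space, the available results point towards rigidity. In $\R^3$ the zero potential is determined by its resonances among bounded compactly supported ones, \cite{SZ,SmZ}. Hislop and Wolf \cite{HW} proved compactness of sets of smooth isoresonant potentials supported in a fixed ball. To our knowledge, no pair of non-congruent isophasal real potentials with rapid decay was known on a Euclidean space of dimension greater than $1$.

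We prove that both questions have a negative answer in $\R^3$, and that rigidity fails on a dense set. Fix any $a>0$ and any real $q\in C_c^\infty(\R^3)$. Arbitrarily close to $q$ we find a real $V_0\in C_c^\infty(\R^3)$ that belongs to an infinite-dimensional analytic family of pairwise non-congruent, isophasal, smooth real potentials. All their derivatives are $O(\rme^{-2a|x|})$. They also share their eigenvalues, their relative heat trace and their resonances in the half-plane $\im k>-a$, where this decay allows one to define them. The precise statement is Theorem~\ref{main}. We do not obtain compact support for the members of the family other than $V_0$, and the problem restricted to compactly supported potentials remains open.

The phase depends on one variable and the potential on three, but this count is not conclusive. The phase fixes infinitely many heat invariants, whose leading terms are the Sobolev norms of $V$, and the isophasal set of $0$ is a single point. Our argument is the following. In the time domain, the quadratic part of the phase is the spherical mean of the autocorrelation of $V$. We show that the higher order terms are one derivative smoother and have the same decay. We then look for potentials of the form $\varepsilon W+W*\phi$, with $W$ a fixed radial kernel. In the radial directions, the linearized problem for $\phi$ is a Wiener--Hopf equation up to a compact term. Its symbol is essentially the mean backscattering amplitude. Hence the radial part of $\phi$ can be used to satisfy all but finitely many of the conditions, and the rest of $\phi$ is free.

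Some ingredients have well-known precedents. The dominance of the quadratic term in heat and wave traces is used in \cite{SmZ,Smi}. The treatment of the resolvent in $L^1$ in the time variable follows Beceanu and Goldberg \cite{BG}, and integration over confocal ellipsoids is used in \cite{Gol} to estimate the iterated resolvent. Eskin and Ralston \cite{ER} studied backscattering data as an analytic Fredholm map.

The paper is arranged as follows. In Section~\ref{secdet} we rewrite the isophasality condition in the time domain and prove the gain of regularity. Section~\ref{seclin} is devoted to the linearized problem. In Section~\ref{secfam} we make the kernel $W$ smooth and construct the families.

\section{The Fredholm determinant in the time domain}\label{secdet}

We fix $a>0$. Functions are complex valued unless otherwise stated. For an integer $m\geq0$, let $X^m$ be the space of functions on $\R^3$ with finite norm
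$$\|f\|_m=\sum_{|\alpha|\leq m}\int\rme^{2a|x|}|\partial^\alpha f|\,dx,$$
and let $X^\infty=\bigcap_mX^m$. The space $C_c^\infty$ is dense in $X^m$, and $\|f*g\|_m\leq\|f\|_m\|g\|_0$. We set $[f]=\sum_Q\sup_Q\rme^{2a|x|}|f|$, where $Q$ runs over the cubes of the unit grid. The Sobolev inequality on each cube gives $[f]\leq C\|f\|_3$. Moreover, uniformly in $x$ and $z$,
\begin{equation}\label{vertex}
\int\rme^{2a|y|}|f(y)|\,(1+|y-x|^{-1})(1+|y-z|^{-1})\,dy\leq C[f].
\end{equation}

We write $\check f(x)=f(-x)$, and $\mathcal Rf$ for the average of $f$ over rotations. The radial subspace of $X^0$ is $X^0_\rad$. We call $Y^m$ the space of radial $F$ with $\|F\|_{Y^m}=\sum_{j\leq m}\|\Delta^jF\|_1<\infty$; its elements thus have $2m+1$ derivatives. For functions of $t\in\R$ we put $\hat h(k)=\int\rme^{\rmi kt}h(t)\,dt$.

If $h$ is locally of bounded variation and tends to $0$ at $+\infty$, then $|h(t)|\leq\int_t^\infty|dh|$. This gives the Hardy inequality
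\begin{equation}\label{hardy}
\int_0^\infty(j+1+at)\,t^j\rme^{at}|h|\,dt\leq\int_0^\infty t^{j+1}\rme^{at}|dh|,\qquad j\geq0.
\end{equation}
Finally, let $\mathcal Ih(x)=8\pi h(2|x|)/|x|$. Suppose that $h\in W^{2m+1,1}(\R)$ is odd. Then $\Delta^j\mathcal Ih=4^j\mathcal Ih^{(2j)}$ for $j\leq m$, so \eqref{hardy} yields
\begin{equation}\label{lift}
\|\mathcal Ih\|_{Y^m}\leq C\int_0^\infty t\rme^{at}|h^{(2m+1)}|\,dt.
\end{equation}

\subsection{The determinant and the Born terms}

Let $R_0(k)$ be the convolution with $G_k(x)=\rme^{\rmi k|x|}/(4\pi|x|)$. For $V\in X^3$ write $V=V_1V_2$, with $V_2=|V_1|=|V|^{1/2}$. By \eqref{vertex}, $B(k)=V_1R_0(k)V_2$ is a Hilbert--Schmidt operator for $\im k\geq-a$. It is $C^1$ in $k$ on this closed half-plane and holomorphic inside. We define
$$D_V(k)=\det\nolimits_2(I+B(k)).$$
We use the following standard facts, see \cite[Chapter~9]{Sim}. The function $D_V$ vanishes exactly where $I+B$ is not invertible. It tends to $1$ as $\im k\to\infty$, and
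\begin{equation}\label{logder}
D_V'/D_V=-\tr\big(B'(I+B)^{-1}B\big).
\end{equation}
It is entire in $V$, since its homogeneous terms are polynomials in the traces $\tr B^p$, $p\geq2$. Its zeros are the \emph{resonances}; those with $\im k>0$ correspond to eigenvalues.

For real $V\in X^\infty$ one has, see \cite{New,IK},
\begin{equation}\label{detS}
\begin{aligned}
\det S_V(k)&=\exp\Big(-\frac{\rmi k}{2\pi}\int V\Big)\frac{D_V(-k)}{D_V(k)},&&k>0,\\
\tr\big((-\Delta+V-k^2)^{-1}-R_0(k)\big)&=-\frac1{2k}\Big(\frac{D_V'(k)}{D_V(k)}+\frac{\rmi}{4\pi}\int V\Big),&&\im k\gg1.
\end{aligned}
\end{equation}
So $D_V$ and $\int V$ determine the scattering phase and the spectral shift function. By Krein's trace formula they also determine the relative heat trace $\tr(\rme^{t(\Delta-V)}-\rme^{t\Delta})$.

Let $x_1,\dots,x_p$, $p\geq2$, be the vertices of a closed polygon, with sides $\ell_j=|x_j-x_{j+1}|$ and perimeter $L$. No side exceeds $L/2$, so at least two sides are not shorter than $L/(2p)$. Hence
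\begin{equation}\label{polygon}
(1+L)^2\leq C_p\prod_j(1+\ell_j).
\end{equation}
Given $U_1,\dots,U_p\in X^3$, let $\varphi(t)$ be the density of the image under $L$ of the measure $\prod_jU_j(x_j)(4\pi\ell_j)^{-1}dx_j$. Since $L\leq2\sum|x_j|$, \eqref{polygon} and \eqref{vertex} give
\begin{equation}\label{rough}
\int_0^\infty(1+t)^2\rme^{at}|\varphi|\,dt\leq C_p\prod_j\|U_j\|_3.
\end{equation}
When all $U_j$ equal $V$ we write $\varphi_p$, so that $\tr B^p=\hat\varphi_p$. Polar coordinates show that
\begin{equation}\label{quadratic}
\mathcal I(t\varphi_2/2)=\mathcal R(V*\check V).
\end{equation}

\subsection{The gain of one derivative}

For $x,z,y\in\R^3$ put $d=|x-z|$, $r_1=|y-x|$ and $r_2=|y-z|$. Let $E_F(t;x,z)$ be the density of the image of the measure $F(y)(16\pi^2r_1r_2)^{-1}dy$ under $t=r_1+r_2$. Thus
$$\hat E_F(k;x,z)=\int G_k(x-y)F(y)G_k(y-z)\,dy.$$
Take a unit vector $e$ with $z-x=de$, and split $\omega\in\mathbb S^2$ as $\omega_3e+\omega'$, with $\omega'\perp e$. In the prolate spheroidal coordinates
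$$y(t,\omega)=\frac{x+z}2+\frac t2\,\omega_3e+\frac{\sqrt{t^2-d^2}}2\,\omega'$$
we have $r_{1,2}=(t\pm d\omega_3)/2$ and $dy=\frac12r_1r_2\,dt\,d\omega$. Hence $E_F=0$ for $t<d$, and
\begin{equation}\label{mean}
E_F(t;x,z)=\frac1{32\pi^2}\int_{\mathbb S^2}F(y(t,\omega))\,d\omega\quad\text{for }t>d.
\end{equation}

\begin{lem}\label{ellipsoid}
Let $F$ be locally Lipschitz, and let $\lambda,f\geq0$ be continuous functions such that
$$\lambda(r_1+r_2)\,(|F|+|\nabla F|)(y)\leq\frac{(1+r_1+r_2)^2}{1+d}\,f(y)\quad\text{for almost every }y.$$
Then
$$\int_\R\lambda(t)\rme^{at}\,|d_tE_F(t;x,z)|\leq C[f]\,\rme^{a(|x|+|z|)},$$
where $C$ depends on $a$ only.
\end{lem}

\begin{proof}
The jump of $E_F$ at $t=d$ is a multiple of the mean of $F$ on the segment $[x,z]$. The mean of $\rme^{-2a|y|}$ on this segment is at most $C/(1+d)$, and $d\leq|x|+|z|$. So the jump satisfies the estimate.

For $t>d$ we differentiate \eqref{mean}, return to the variable $y$, and use $t\leq|x|+|z|+2|y|$. It then suffices to bound the integral over any unit cube of
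$$\Theta(y)=\frac{(1+t)^2}{1+d}\,\frac{|\partial_ty|}{r_1r_2}.$$
If $t\geq2d$, then $|\partial_ty|\leq2$ and $r_1,r_2\geq t/4$, so $\Theta\leq C(1+1/r_1)^2$.

Now let $t<2d$, and let $\varrho=\frac12\sqrt{t^2-d^2}\,|\omega'|$ be the distance of $y$ from the line $x+\R e$. We have $r_1r_2\geq t^2|\omega'|^2/4$ and $r_1r_2\geq t\varrho/2$. Therefore
$$|\partial_ty|\leq\frac12+\frac{t|\omega'|^2}{4\varrho}\leq\frac{2r_1r_2}{t\varrho},\qquad\Theta\leq\frac{4(1+t)}{t\varrho}.$$
In both cases $\Theta\leq C(1+1/r_1)(1+1/\varrho)$. H\"older's inequality with exponents $5/2$ and $5/3$ concludes the proof.
\end{proof}

Taking $\lambda=1+t$ and using \eqref{hardy}, we obtain in particular
\begin{equation}\label{EV}
\int(1+t)\rme^{at}\big(|E_V|\,dt+|d_tE_V|\big)\leq C\|V\|_4\,\rme^{a(|x|+|z|)}.
\end{equation}

The autocorrelation of a function in $X^m$ has $2m$ derivatives. The next estimate gives $2m+1$ for the higher Born terms.

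\begin{prop}\label{born}
Let $p\geq3$, $m\geq18$ and $U_1,\dots,U_p\in X^m$. Then
\begin{equation}\label{bornest}
\|\mathcal I(t\varphi)\|_{Y^m}\leq C_{p,m}\sum_{i_1\neq i_2}\|U_{i_1}\|_m\|U_{i_2}\|_m\prod_{j\neq i_1,i_2}\|U_j\|_{m-2}.
\end{equation}
\end{prop}

\begin{proof}
By density and \eqref{rough} we may take $U_j\in C_c^\infty$. Call $\Sigma$ the sum in \eqref{bornest}.

Write $x_j=x+ty_j$, where $y_1=0$ and the polygon $(y_j)$ has perimeter $1$. These are polar coordinates on $\R^{3(p-1)}$ for the norm $L$, so
$$\varphi(t)=t^{2p-4}g(t),\qquad g(t)=\iint\prod_jU_j(x+ty_j)\,dx\,d\nu(y).$$
The measure $\nu$ is finite, because $\prod\ell_j^{-1}$ is locally integrable, and it is invariant under $y\mapsto-y$. Hence $g$ is smooth, even and compactly supported, and $t\varphi$ extends to the odd function $t^{2p-3}g$.

It is enough to prove that
\begin{equation}\label{goal}
\int_0^\infty t^2\rme^{at}\,\big|\big(t^{2p-4}g^{(2m)}\big)'\big|\,dt\leq C\Sigma.
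\end{equation}
Indeed, \eqref{goal} and \eqref{hardy} bound $\int_0^\infty t^{2p-2-j}\rme^{at}|g^{(2m+1-j)}|\,dt$, first for $j=1$ and $j=0$, and then for all $j\leq\min(2p-3,2m+1)$. The Leibniz rule and \eqref{lift} then give \eqref{bornest}.

We first distribute $2m$ derivatives among the vertices. By translation invariance, for any index $c$ and any $F_j\in C_c^\infty$,
$$\frac d{dt}\int\prod_jF_j(x+ty_j)\,dx=\sum_{i\neq c}\int(y_i-y_c)\cdot\nabla F_i(x+ty_i)\prod_{j\neq i}F_j(x+ty_j)\,dx.$$
We apply this formula $2m$ times. In each term we always choose as $c$ a vertex that currently carries the largest number of derivatives. By induction, the two largest of these numbers never differ by more than $1$.

Thus $t^{2p-4}g^{(2m)}$ is a finite sum of functions $\mu$, each of which is the density of the image under $L$ of a measure
$$P(x_1,\dots,x_p)\prod_jF_j(x_j)(4\pi\ell_j)^{-1}dx_j.$$
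Here $F_j=\partial^{\alpha_j}U_j$, with $\sum|\alpha_j|=2m$ and $|\alpha_j|\leq m$. The function $P$ is a product of $2m$ components of vectors $(x_i-x_c)/L$.

Let $i_1$ and $i_2$ carry the largest and the second largest number of derivatives. For all other $j$ we have $|\alpha_j|\leq2m/3\leq m-6$, so $\|F_j\|_4\leq\|U_j\|_{m-2}$. We distinguish two cases.
\begin{enumerate}[I)]
\item $|\alpha_{i_2}|\leq m-3$. Then $[F_{i_2}]\leq C\|U_{i_2}\|_m$, and we set $\vartheta=1$.
\item $|\alpha_{i_2}|\geq m-2$. Then the vertices other than $i_1,i_2$ carry at most $4$ derivatives in all. Consider the last step at which one of $i_1,i_2$ received a derivative. Both already carried more than $4$, so $c$ was the other one. Hence $P$ contains a component of $(x_{i_1}-x_{i_2})/L$. We set $\vartheta=\min(1,|x_{i_1}-x_{i_2}|)$.
\end{enumerate}
Fix $i\neq i_1,i_2$. In both cases
\begin{equation}\label{Pbound}
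L^2\big(|P|+|\nabla_{x_i}P|\big)\leq C(1+L)^2\vartheta.
\end{equation}

We gain the last derivative at the vertex $y=x_i$. Let $x=x_{i-1}$, $z=x_{i+1}$ and $s=r_1+r_2$. Let $\ell$ be the total length of the $p-2$ sides not ending at $y$, and let $\prod'$ denote products over these sides. Then $L=s+\ell$ and
$$\mu(t)=\int E_{PF_i}(t-\ell;x,z)\,{\prod}'(4\pi\ell_j)^{-1}\prod_{j\neq i}F_j(x_j)\,dx_j.$$
Since $s\geq d$, inequality \eqref{polygon} for the polygon without $y$ gives
$$(1+L)^2\leq\frac{(1+s)^2(1+d+\ell)^2}{(1+d)^2}\leq C\,\frac{(1+s)^2}{1+d}\,{\prod}'(1+\ell_j).$$
By \eqref{Pbound}, Lemma~\ref{ellipsoid} applies with
$$\lambda(s)=(s+\ell)^2,\qquad f=C\vartheta\,(|F_i|+|\nabla F_i|)\,{\prod}'(1+\ell_j).$$
As $\ell+|x|+|z|\leq2\sum_{j\neq i}|x_j|$, we find
$$\int_0^\infty t^2\rme^{at}|\mu'|\,dt\leq C\|F_i\|_4\int\vartheta\,{\prod}'(1+\ell_j^{-1})\prod_{j\neq i}\rme^{2a|x_j|}|F_j(x_j)|\,dx_j.$$
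We integrate out the vertices other than $i_1,i_2$, one at a time, by \eqref{vertex}. At most one factor $1+|x_{i_1}-x_{i_2}|^{-1}$ remains. In case I) we apply \eqref{vertex} at $x_{i_2}$. In case II) the product of this factor and $\vartheta$ is at most $2$. This proves \eqref{goal}.
\end{proof}

\subsection{The remainder}

In this subsection $V_*\in X^4$ is real and supported in a ball $B_R$. We assume that
\begin{equation}\label{noline}
D_{V_*}(k)\neq0\quad\text{for }\im k=-a.
\end{equation}

For $V\in X^4$ and $\im k\geq-a$, let $A(k)=VR_0(k)$ act on $L^1_a=L^1(\rme^{a|x|}dx)$. The kernel of $A^2$ is $V(x)\hat E_V(k;x,z)$. By \eqref{vertex} and \eqref{EV},
\begin{equation}\label{Abound}
\|A(k)\|\leq C\|V\|_3,\qquad\|A(k)^2\|\leq C\|V\|_4^2/|k|.
\end{equation}
Multiplication by $V_2$ maps $L^2$ into $L^1_a$, and $AV_2=V_2B$. In particular $D_V(k)\neq0$ whenever $I+A(k)$ is injective.

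The Fourier transform in $t$ turns the operator
$$\mathcal Au(t,x)=V(x)\int\frac{u(t-|x-z|,z)}{4\pi|x-z|}\,dz$$
into $A(k)$. For $y\in\R^3$, let $\mathcal L_y$ be the $L^1$ space on $\R\times\R^3$ with weight
$$\rme^{a(t+|x|-|y|)}(1+|t|+|x-y|).$$
If $s\geq|x-z|$, then $1+|t+s|+|x-y|\leq(1+2s)(1+|t|+|z-y|)$. Hence \eqref{vertex} and \eqref{EV} give, in $\mathcal L_y$ and uniformly in $y$,
\begin{equation}\label{timebound}
\|\mathcal A\|\leq C\|V\|_3,\qquad\|\partial_t\mathcal A^2\|\leq C\|V\|_4^2,\qquad\|u^0_y\|\leq C\|V\|_4^2,
\end{equation}
where $u^0_y(t,x)=V(x)E_V(t;x,y)$.

\begin{lem}\label{inverse}
There is a ball $\mathcal U\subset X^4$ centred at $V_*$ with the following property. For $V\in\mathcal U$, the operator $I+\mathcal A$ is invertible on $\mathcal L_y$, and $I+A(k)$ is invertible on $L^1_a$ for $\im k=-a$. The inverses are bounded uniformly in $V$, $y$ and $k$.

Moreover, there are $c>0$ and a measure $\tau$ on $\R\times\overline{B_R}\times\overline{B_R}$ with $\int\rme^{as+c|s|}d|\tau|<\infty$ such that, for $V=V_*$, $\im k=-a$ and continuous $g_1,g_2$,
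\begin{equation}\label{tau}
\int g_1\,(I+A(k))^{-1}(V_*g_2)=\int\rme^{\rmi ks}g_1(x)g_2(z)\,d\tau(s,x,z).
\end{equation}
\end{lem}

\begin{proof}
By a Neumann series it suffices to treat $V=V_*$. On $L^1(B_R)$ the operator $A(k)$ is compact and entire in $k$. It satisfies \eqref{Abound} in any horizontal strip, because $V_*$ has compact support.

If $(I+A)u=0$, then $u=A^2u$ is bounded, and $g=-V_1R_0u\in L^2$ satisfies $V_2g=u$ and $(I+B)g=0$. By \eqref{noline} and \eqref{Abound}, $I+A(k)$ therefore has a uniformly bounded inverse on $L^1(B_R)$ in some strip $|\im k+a|\leq2c$. There
$$(I+A)^{-1}=I-A+A^2-A^3+A^4(I+A)^{-1},$$
and the last term is holomorphic and $O(|k|^{-2})$. By shifting the contour, this term is the Fourier transform of a norm continuous family $M(t)$ of compact operators with $\|M(t)\|\leq C\rme^{-at-2c|t|}$.

A compact operator on $L^1(B_R)$ has an integral kernel whose $L^1$ norm is controlled by the operator norm. The terms $A^jV_*$ are given by explicit compactly supported measures. This proves \eqref{tau}.

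On $\R\times B_R$ the weight of $\mathcal L_y$ is comparable to $\rme^{a(t-|y|)}(1+|t|+|y|)$. So convolution with $M$ is bounded, uniformly in $y$, on the functions supported in this set. Hence $I+\mathcal A$ is invertible on these functions. Since $\mathcal A$ takes its values among them, the identity $(I+\mathcal A)^{-1}=I-(I+\mathcal A)^{-1}\mathcal A$ defines the inverse on all of $\mathcal L_y$. The same identity applies to $A(k)$ on $L^1_a$.
\end{proof}

\begin{prop}\label{structure}
There are an integer $N\geq0$ and holomorphic maps $\mathbf c:\mathcal U\to\mathbb C^N$ and $\mathcal N:\mathcal U\to X^0_\rad$, real on real potentials, with the following properties.
\begin{enumerate}[i)]
\item $D_V$ is determined by $\mathbf c(V)$ and by
$$\Phi(V)=\mathcal R(V*\check V)+\mathcal N(V).$$
\item For every $m\geq18$, $\mathcal N$ is holomorphic from $\mathcal U\cap X^m$ to $Y^m$, and
\begin{equation}\label{tame}
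\|\mathcal N(V)\|_{Y^m}\leq C_m(1+\|V\|_{m-2})^{4m+2}(1+\|V\|_m)^2.
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
For $n\geq2$ let $u_y=(I+\mathcal A)^{-1}\mathcal A^{2n}u_y^0$ and
$$h_n(t)=-\frac1{4\pi}\iint V(y)\,u_y(t-|x-y|,x)\,dx\,dy.$$
All the operators involved commute with translations in $t$. So \eqref{timebound} and Lemma~\ref{inverse} give, for $j\leq n$,
\begin{equation}\label{rest}
\int_\R(1+|t|)\rme^{at}|h_n^{(j)}|\,dt\leq\|V\|_0\sup_y\|\partial_t^ju_y\|_{\mathcal L_y}\leq C_n.
\end{equation}
The Neumann series shows that $h_n$ is holomorphic in $V\in\mathcal U$ for these norms.

The kernel of $-\rmi B'$ is $V_1(y)\rme^{\rmi k|x-y|}V_2(x)/(4\pi)$. Since $AV_2=V_2B$, on the line $\im k=-a$ we have
$$\begin{aligned}
\hat h_n(k)&=-\frac1{4\pi}\iint V(y)\rme^{\rmi k|x-y|}\big((I+A)^{-1}A^{2n}\hat u_y^0\big)(x)\,dx\,dy\\
&=\rmi\tr\big(B'(I+B)^{-1}B^{2n+2}\big).
\end{aligned}$$
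Expanding \eqref{logder}, we obtain on this line
\begin{equation}\label{hV}
\rmi\frac{D_V'}{D_V}=\hat H_V,\qquad H_V=\sum_{p=2}^{2n+2}\frac{(-1)^p}p\,t\varphi_p+h_n,
\end{equation}
where $\varphi_p=0$ for $t<0$. In particular $H_V$ does not depend on $n$.

By \eqref{Abound}, $D_V$ has finitely many zeros $k_1,\dots,k_N$ in $\im k>-a$, counted with multiplicity. The function $\hat h_n$ extends meromorphically to this half-plane, is $O(|k|^{-n})$ there, and has the same polar parts as $\rmi D_V'/D_V$. Closing the contour upwards gives
\begin{equation}\label{negative}
H_V(t)=h_n(t)=-e_V(t)\quad\text{for }t<0,\qquad e_V(t)=\sum_{l=1}^N\rme^{-\rmi k_lt}.
\end{equation}
The integer $N=-h_n(0)$ is continuous in $V$, hence constant. For $1\leq j\leq N<n$ we set
$$\mathbf c_j(V)=\sum_l(-\rmi k_l)^j=-h_n^{(j)}(0).$$
These functions are bounded and holomorphic on $\mathcal U$. Being symmetric in the $k_l$, the sum $e_V(t)$ is an entire function of $\mathbf c(V)$ and $t$.

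Fix a real $\chi\in C_c^\infty(\R)$ equal to $1$ near $0$, and define
\begin{equation}\label{Phi}
\Phi(V)=\mathcal I(H_V+\chi e_V).
\end{equation}
By \eqref{quadratic}, the term $p=2$ of \eqref{hV} contributes $\mathcal R(V*\check V)$. We call $\mathcal N(V)$ the rest. All these objects are real if $V$ is.

Suppose that $V$ and $\tilde V$ have the same $\mathbf c$ and $\Phi$. Then $H_V=H_{\tilde V}$ on $\R$, so $D_V$ is a constant multiple of $D_{\tilde V}$ on the line $\im k=-a$. The same then holds in the half-plane, and letting $\im k\to\infty$ shows that the constant is $1$. This proves i).

For ii) take $n=2m+1$. The terms with $3\leq p\leq4m+4$ are covered by Proposition~\ref{born}. By \eqref{negative}, $h_n+\chi e_V$ vanishes on a left neighbourhood of $0$. So the odd extension of its restriction to $t>0$ belongs to $W^{2m+1,1}(\R)$, and we conclude by \eqref{rest} and \eqref{lift}.
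\end{proof}

\section{The linearized problem}\label{seclin}

We fix $a_0>0$, an integer $m\geq18$, a real $q\in C_c^\infty(\R^3)$ and $\varepsilon>0$. The rate $a$ will be chosen in $[a_0,a_0+1]$.

Let $b=2a_0+3$. For $\gamma>0$, let $J_\gamma$ be the Bessel kernel, that is the kernel of $(1-\Delta/b^2)^{-\gamma/2}$, see \cite{AS}. It is radial, has integral $1$, and $J_\gamma*J_{\gamma'}=J_{\gamma+\gamma'}$. It is smooth away from the origin, and its derivatives are $O(\rme^{-b'|x|})$ at infinity for every $b'<b$. Its derivatives of order less than $\gamma$ are locally integrable, so $J_\gamma\in X^j$ for $j<\gamma$.

We set $W=J_{m+1/4}$. Any $f\in X^\infty$ can be written as
\begin{equation}\label{divide}
f=W*\phi,\qquad\phi=J_{m+7/4}*(1-\Delta/b^2)^{m+1}f,\qquad\|\phi\|_0\leq C\|f\|_{2m+2}.
\end{equation}
Convolution with $W*W$ is inverted by the operator
\begin{equation}\label{T}
TF=J_{1/4}*T'F,\qquad T'F=J_{5/4}*(1-\Delta/b^2)^{m+1}F.
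\end{equation}
Since $J_{5/4}\in X^1$, both $T'$ and $T$ are bounded from $Y^m$ to $X^0_\rad$.

Let $\zeta\in C_c^\infty(B_1)$ be real, radial and equal to $1$ near $0$. We take
$$V_*=q+\varepsilon\zeta W,\qquad V(\phi)=\varepsilon W+W*\phi\in X^m\quad\text{for }\phi\in X^0.$$
By \eqref{divide}, $V_*=V(\phi_*)$ for some real $\phi_*$. Neither $V_*$ nor $\phi_*$ depends on $a$. As $D_{V_*}$ is entire, \eqref{noline} holds for all but countably many $a$.

For such $a$, let $\mathcal B\subset X^0$ be a ball centred at $\phi_*$. We take it so small that $\|V(\phi)-V_*\|_4$ is less than a quarter of the radius of $\mathcal U$ for $\phi\in\mathcal B$. The map
\begin{equation}\label{Psi}
\Psi(\phi)=2\varepsilon\mathcal R\phi+\mathcal R(\phi*\check\phi)+T\mathcal N(V(\phi))
\end{equation}
is holomorphic from $\mathcal B$ to $X^0_\rad$. With $\delta$ the Dirac mass at $0$, it satisfies
\begin{equation}\label{factor}
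\Phi(V(\phi))=W*W*(\varepsilon^2\delta+\Psi(\phi)).
\end{equation}

\begin{prop}\label{fredholm}
For all but countably many $a\in[a_0,a_0+1]$, the restriction of $d\Psi(\phi_*)$ to $X^0_\rad$ is a Fredholm operator on $X^0_\rad$.
\end{prop}

\begin{proof}
Assume \eqref{noline}. The restriction equals $2\varepsilon+\mathcal K$, where
$$\mathcal K\phi=2(\mathcal R\phi_*)*\phi+T\,d\mathcal N(V_*)(W*\phi).$$
We identify $X^0_\rad$ with $L^1(0,\infty)\subset L^1(\R)$ by the isometry $\iota f(r)=4\pi r^2\rme^{2ar}f(r)$. Let $\sigma_\rho$ be the uniform measure of mass $\rme^{-2a\rho}$ on the sphere $|x|=\rho$. The formula for $\mathcal K$ makes sense for $\phi=\sigma_\rho$. By continuity of translations in $X^0$ and $X^m$, the map $\rho\mapsto\mathcal K\sigma_\rho\in X^0_\rad$ is continuous and bounded on $[0,\infty)$. Moreover,
\begin{equation}\label{superpose}
\mathcal K\phi=\int_0^\infty\iota\phi(\rho)\,\mathcal K\sigma_\rho\,d\rho.
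\end{equation}
We study $\mathcal K\sigma_\rho$ for large $\rho$.

We say that a family $f_\rho\in X^0_\rad$ has \emph{profile} $g$ if $\iota f_\rho(\cdot+\rho)\to g$ in $L^1(\R)$ as $\rho\to\infty$. Its \emph{symbol} at $k=\xi-\rmi a$ is then $\int g(u)\rme^{2\rmi\xi u}du$. For $F\in X^0_\rad$, the family $F*\sigma_\rho$ has profile and symbol
$$\rme^{2au}\int_{\R^2}F(u,x')\,dx'\qquad\text{and}\qquad\tilde F(k)=\int F(x)\rme^{2\rmi kx_1}dx.$$
For continuous $F$ with compact support this holds because large spheres flatten out, and the general case follows by density. By superposition, if $f_\rho$ has a profile then so has $F*f_\rho$, and the symbol is multiplied by $\tilde F$. We note that $\tilde W(k)=(1+4k^2/b^2)^{-m/2-1/8}$ does not vanish.

Let now $f_\rho=W*\sigma_\rho$ and $w(u)=\int_{\R^2}W(u,x')\,dx'$. Fix $b'\in(2a,b)$. For $\rho\geq1$,
\begin{equation}\label{frho}
|f_\rho(x)|\leq C\rho^{-2}\rme^{-2a\rho}\rme^{-b'||x|-\rho|},\qquad4\pi\rho^2\rme^{2a\rho}f_\rho(\rho+u)\to w(u),
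\end{equation}
the convergence being locally uniform in $u$.

The derivative of $\log D_V(k)$ at $V_*$ in the direction $f_\rho$ is
$$-\iint f_\rho(y)\,G_k(x-y)\,\big((I+A)^{-1}V_*G_k(\cdot-y)\big)(x)\,dx\,dy.$$
This follows from the Born series for large $\im k$, and by analytic continuation down to $\im k=-a$. On this line, by \eqref{tau}, it equals $-\hat\gamma_\rho(k)$, where
$$\gamma_\rho(t)=\int E_{f_\rho}(t-s;x,z)\,d\tau(s,x,z).$$
By \eqref{hV}, the corresponding derivative of $H_V$ is $t\gamma_\rho$. If $\dot e_\rho$ is that of $e_V$, then \eqref{Phi} gives
\begin{equation}\label{dPhi}
d\Phi(V_*)f_\rho=16\pi\gamma_\rho(2|\cdot|)+\mathcal I(\chi\dot e_\rho).
\end{equation}

For $x,z\in\overline{B_R}$, the difference $|y(t,\omega)|-t/2$ is bounded, and it tends to $(x+z)\cdot\omega/2$ as $t\to\infty$. By \eqref{mean} and \eqref{frho},
\begin{equation}\label{dominate}
\rho^2\rme^{2a(\rho+u)}|\gamma_\rho(2\rho+2u)|\leq C\rme^{2au}\int\rme^{-b'|u-s/2|}\,d|\tau|.
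\end{equation}
By Lemma~\ref{inverse}, the right-hand side is integrable against $(1+|u|)^2du$.

In particular $\int\rme^{at}|\gamma_\rho|\,dt=O(\rho^{-2})$. By \eqref{negative}, $\dot e_\rho=-t\gamma_\rho$ for $t<0$, so $\dot e_\rho\to0$ in $L^1(-1,0)$. The functions $\dot e_\rho$ lie in a fixed space of entire functions of dimension at most $N$. Hence they tend to $0$ locally uniformly, and the last term of \eqref{dPhi} tends to $0$ in $X^0$.

By \eqref{mean}, \eqref{frho} and dominated convergence, $d\Phi(V_*)f_\rho$ thus has the profile
$$\frac{\rme^{2au}}{2\pi}\int\!\!\int_{\mathbb S^2}w\Big(u-\frac s2+\frac{(x+z)\cdot\omega}2\Big)\,d\omega\,d\tau.$$
By \eqref{tau} its symbol is $2\tilde W\beta$, where
$$\beta(k)=\frac1{4\pi}\int_{\mathbb S^2}\int\rme^{-\rmi kx\cdot\omega}\big((I+A(k))^{-1}V_*\rme^{-\rmi k(\cdot)\cdot\omega}\big)(x)\,dx\,d\omega.$$
Up to a constant, $\beta$ is the mean backscattering amplitude of $V_*$. It is meromorphic in $\mathbb C$ and independent of $a$.

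It follows that $F_\rho=d\mathcal N(V_*)f_\rho=d\Phi(V_*)f_\rho-2(\mathcal RV_*)*f_\rho$ has a profile. This family is bounded in $Y^m$ by Proposition~\ref{structure}. Approximate $J_{1/4}$ in $X^0$ by radial functions $\psi\in C_c^\infty$. By \eqref{T}, $\psi*T'F_\rho$ approximates $TF_\rho$ in $X^0$, uniformly in $\rho$. Each $\psi*T'F_\rho$ has a profile, being the convolution of $F_\rho$ with a fixed element of $X^0_\rad$. Hence $TF_\rho$ has a profile too.

We conclude that $\mathcal K\sigma_\rho$ has a profile $\kappa\in L^1(\R)$. By \eqref{factor},
$$W*W*(2\varepsilon\sigma_\rho+\mathcal K\sigma_\rho)=d\Phi(V_*)f_\rho.$$
Comparing symbols, we obtain
\begin{equation}\label{symbol}
2\varepsilon+\int\kappa(u)\rme^{2\rmi\xi u}du=\frac{2\beta(\xi-\rmi a)}{\tilde W(\xi-\rmi a)},\qquad\xi\in\R.
\end{equation}
The left-hand side tends to $2\varepsilon$ as $|\xi|\to\infty$, so $\beta\not\equiv0$. After excluding countably many more values of $a$, the function \eqref{symbol} has no zeros.

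Krein's theorem \cite{Kre} states that the Wiener--Hopf operator
$$g\mapsto2\varepsilon g+\int_0^\infty\kappa(\cdot-\rho)g(\rho)\,d\rho,$$
with $\varepsilon\neq0$ and $\kappa\in L^1(\R)$, is Fredholm on $L^1(0,\infty)$ if the left-hand side of \eqref{symbol} never vanishes. By \eqref{superpose}, $2\varepsilon+\mathcal K$ differs from this operator by $g\mapsto\int g(\rho)z_\rho\,d\rho$, where
$$z_\rho=\iota\mathcal K\sigma_\rho-\kappa(\cdot-\rho)|_{(0,\infty)}.$$
The curve $\rho\mapsto z_\rho$ is continuous on $[0,\infty)$ and tends to $0$, so its range is relatively compact in $L^1(0,\infty)$. The difference is therefore a compact operator.
\end{proof}

\section{Construction of the isophasal families}\label{secfam}

We keep the notation of Section~\ref{seclin} and fix $a$ as in Proposition~\ref{fredholm}. The potentials $V(\phi)$ have only finite smoothness. We remedy this by damping $W$ at a very sparse sequence of frequencies.

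\begin{lem}\label{smooth}
For every sufficiently small $\eta>0$ there exist a real radial $W_\infty\in X^\infty$ with positive Fourier transform, and a holomorphic map $\Psi_\infty:\mathcal B\to X^0_\rad$, real on real functions, with the following properties. Here $V_\infty(\phi)=\varepsilon W_\infty+W_\infty*\phi$.
\begin{enumerate}[i)]
\item $\|W_\infty-W\|_m\leq\eta$, and $\|\Psi_\infty-\Psi\|_0\leq\eta$ on $\mathcal B$.
\item For $\phi\in\mathcal B$ we have $V_\infty(\phi)\in\mathcal U$ and
$$\Phi(V_\infty(\phi))=W_\infty*W_\infty*(\varepsilon^2\delta+\Psi_\infty(\phi)).$$
\item $V_\infty(\phi)$ has compact support for a dense set of real $\phi\in X^0$.
\end{enumerate}
\end{lem}

\begin{proof}
For $\Lambda\geq b$ let $K_\Lambda=\Lambda^2\rme^{-\Lambda|x|}/(4\pi|x|)$, the kernel of $(1-\Delta/\Lambda^2)^{-1}$. These kernels are bounded in $X^0$, and they form an approximate identity in each $X^n$ as $\Lambda\to\infty$. Taking Fourier transforms, one checks that
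\begin{equation}\label{yukawa}
K_\Lambda=\Lambda^2b^{-2}J_2*\big(\delta-(1-b^2/\Lambda^2)K_\Lambda\big).
\end{equation}
We shall choose $\Lambda_j\geq2^jb$, $j\geq1$, inductively. Let $m_j=m+2j$ and
$$W_j=W*K_{\Lambda_1}*\dots*K_{\Lambda_j},\qquad T_j'=T'\prod_{i\leq j}(1-\Delta/\Lambda_i^2)^2,\qquad T_j=J_{1/4}*T_j'.$$
By \eqref{yukawa}, $W_j$ is the convolution of $J_{m_j+1/4}$ with an element of $\R\delta+X^0$, so $W_j\in X^{m_j}$. The operator $T_j'$ is bounded from $Y^{m_j}$ to $X^0_\rad$.

Let $V_j(\phi)=\varepsilon W_j+W_j*\phi$, and define $\Psi_j$ by \eqref{Psi} with $T_j$ and $V_j$ in place of $T$ and $V$. We take $\eta$ so small that $\|W_j-W\|_m\leq\eta$ keeps $V_j(\mathcal B)$ within half the radius of $\mathcal U$ from $V_*$. Then \eqref{factor} holds for $W_j$, $V_j$ and $\Psi_j$.

Suppose that $\Lambda_1,\dots,\Lambda_j$ have been fixed, with $\|W_j-W\|_m<\eta$, and let $\Lambda=\Lambda_{j+1}\to\infty$. Then $W_{j+1}\to W_j$ in $X^{m_j}$. By \eqref{yukawa} we also have $\|W_{j+1}\|_{m_j+2}\leq C\Lambda^2$.

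We claim that $\Psi_{j+1}\to\Psi_j$ uniformly on $\mathcal B$. Put $F=\mathcal N(V_{j+1}(\phi))$ and $Q_\Lambda=-2\Lambda^{-2}\Delta+\Lambda^{-4}\Delta^2$. Then
$$\Psi_{j+1}(\phi)-\Psi_j(\phi)=T_j\big(F-\mathcal N(V_j(\phi))\big)+T_jQ_\Lambda F.$$
The first term tends to $0$ uniformly, by \eqref{tame} and Cauchy's estimate in $X^{m_j}$. For the second term, \eqref{tame} gives
$$\|F\|_{Y^{m_j}}\leq C,\qquad\|F\|_{Y^{m_j+2}}\leq C\Lambda^4.$$
Since $\Lambda^{-2}\Delta F=K_\Lambda*F-F-K_\Lambda*\Lambda^{-4}\Delta^2F$, the function $Q_\Lambda F$ is bounded in $Y^{m_j}$. For any radial $\psi\in C_c^\infty$ we deduce that
$$\|T_jQ_\Lambda F\|_0\leq C\|J_{1/4}-\psi\|_0+\|Q_\Lambda\psi\|_0\|T_j'F\|_0.$$
The last term is $O(\Lambda^{-2})$ and $\psi$ is arbitrary, so the claim follows.

We now prepare for iii). Let $\zeta_j(x)=\zeta(2^jx)$, $j\geq1$. Then
$$\zeta_jK_{\Lambda_j}=K_{\Lambda_j}*(\delta+\theta_j),\qquad\theta_j=-(1-\Delta/\Lambda_j^2)\big((1-\zeta_j)K_{\Lambda_j}\big),$$
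and $\|\theta_j\|_0\to0$ as $\Lambda_j\to\infty$. Likewise, let $\zeta_0(x)=\zeta(x/R_1)$ with $R_1$ large. Then \eqref{divide} gives $\zeta_0W=W*(\delta+\theta_0)$ with $\|\theta_0\|_0\leq1/8$.

We choose each $\Lambda_{j+1}$ so large that
$$\|W_{j+1}-W_j\|_{m_j}+\sup_{\mathcal B}\|\Psi_{j+1}-\Psi_j\|_0\leq2^{-j-1}\eta,\qquad\|\theta_{j+1}\|_0\leq2^{-j-4}.$$
Then $W_j$ converges to some $W_\infty$ in every $X^n$, and $\Psi_j$ converges uniformly to some $\Psi_\infty$. The Fourier transform of $W_\infty$ is positive because $\sum\Lambda_j^{-2}<\infty$. Properties i) and ii) follow by passing to the limit.

The convolution product of all the $\delta+\theta_j$ converges to $\delta+\theta$, with $\|\theta\|_0\leq\rme^{1/4}-1<1$. The function $Z=W_\infty*(\delta+\theta)$ is the limit of $(\zeta_0W)*(\zeta_1K_{\Lambda_1})*\dots*(\zeta_jK_{\Lambda_j})$, so it has compact support. Since $\delta+\theta$ is invertible, the relation
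$$\varepsilon\delta+\phi=(\delta+\theta)*(\varepsilon\delta+\psi)$$
defines a homeomorphism $\psi\mapsto\phi$ of the real part of $X^0$. If $\psi$ has compact support, so has $V_\infty(\phi)=\varepsilon Z+Z*\psi$. This proves iii).
\end{proof}

Our main result follows.

\begin{teo}\label{main}
Let $a>0$, $m\in\mathbb N$ and $\eta_0>0$, and let $q\in C_c^\infty(\R^3)$ be real. There exist a ball $\mathcal O$ centred at $0$ in an infinite-dimensional real Banach space, and real potentials $V_v\in X^\infty$, $v\in\mathcal O$, such that the following holds.
\begin{enumerate}[i)]
\item $V_0\in C_c^\infty(\R^3)$ and $\|V_0-q\|_m<\eta_0$.
\item The map $v\mapsto V_v$ is real analytic with values in every $X^n$. In particular $\partial^\alpha V_v=O(\rme^{-2a|x|})$ for all $\alpha$.
\item $V_v$ and $V_{v'}$ are congruent only if $v=v'$.
\item For every $v\in\mathcal O$ we have $\int V_v=\int V_0$, and $D_{V_v}(k)=D_{V_0}(k)$ for $\im k\geq-a$.
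\end{enumerate}
Consequently, all the $V_v$ have the same scattering phase and the same relative heat trace. They also have the same eigenvalues and the same resonances in $\im k>-a$, with multiplicities.
\end{teo}

\begin{proof}
The statement becomes stronger when $a$ or $m$ increases. We may thus assume $m\geq18$, call $a_0$ the given rate, and prove the result for some $a\in[a_0,a_0+1]$. Choose $\varepsilon$ so that $\|V_*-q\|_m=\varepsilon\|\zeta W\|_m<\eta_0/2$ for all such $a$. Then choose $a$ by Proposition~\ref{fredholm}.

We apply Lemma~\ref{smooth} with $\eta$ small, so that $\|V_\infty(\phi)-q\|_m<\eta_0$ for $\phi$ near $\phi_*$. By Cauchy's estimate, $d\Psi_\infty(\phi_*)$ is close to $d\Psi(\phi_*)$. Fredholm operators form an open set, so the restriction $\mathcal F$ of $d\Psi_\infty(\phi_*)$ to $X^0_\rad$ is Fredholm. From now on all spaces consist of real functions.

Let $\Pi$ be a bounded projection of $X^0_\rad$ onto the range of $\mathcal F$. Let $Z_1$ be a closed complement of $\ker\mathcal F$ in $X^0_\rad$, and let $Z_2=\ker\mathcal F\oplus\ker\mathcal R$. Then $X^0=Z_1\oplus Z_2$ and $Z_2$ has infinite dimension. Write $\phi=\phi_1+\phi_2$ accordingly. By the inverse function theorem,
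$$u=\Pi\Psi_\infty(\phi)\qquad\text{and}\qquad\phi_2$$
are analytic coordinates near $\phi_*$. In these coordinates we consider the analytic map
$$\mathcal G(u,\phi_2)=\Big((I-\Pi)\Psi_\infty(\phi),\ \mathbf c(V_\infty(\phi)),\ \Big(\int x^\alpha V_\infty(\phi)\Big)_{|\alpha|\leq3}\Big).$$
It takes values in a finite-dimensional space. Hence the rank of $\partial_{\phi_2}\mathcal G$ attains its maximum $d_0$, and it does so on a nonempty open set.

Call a potential \emph{asymmetric} if its integral is not zero, its matrix of second moments about the centroid has distinct eigenvalues, and its centred third moments along the three principal axes are not zero. This is an open and dense condition on the moments of order at most $3$. An isometry that preserves these moments fixes the centroid and each oriented principal axis, so it is the identity. Since $\int W_\infty\neq0$, the affine map from $\phi$ to the moments of $V_\infty(\phi)$ is onto, hence open. So $V_\infty(\phi)$ is asymmetric for an open dense set of $\phi$.

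By Lemma~\ref{smooth} iii), we can therefore choose a point $\phi^0$, with coordinates $(u^0,\phi_2^0)$, at which the rank is $d_0$ and $V_0=V_\infty(\phi^0)$ is asymmetric and compactly supported.

Select $d_0$ components of $\mathcal G(u^0,\cdot)$ with independent differentials at $\phi_2^0$. Near this point, their common level set is a connected analytic submanifold $\mathcal M$ of codimension $d_0$ in $Z_2$. By maximality of the rank, the differentials of the other components are combinations of the selected ones. Hence $\mathcal G(u^0,\cdot)$ is constant on $\mathcal M$.

We parametrize $\{u^0\}\times\mathcal M$ near $\phi^0$ by a chart $v\mapsto\phi^v$, $v\in\mathcal O$, and we set $V_v=V_\infty(\phi^v)$. Then i) holds, and ii) holds because $W_\infty\in X^\infty$.

Along the family, $\Psi_\infty(\phi^v)$, $\mathbf c(V_v)$ and the moments of order at most $3$ are constant. Lemma~\ref{smooth} ii) and Proposition~\ref{structure} i) give iv).

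If $V_v$ and $V_{v'}$ are congruent, they are equal, by asymmetry. Convolution with $W_\infty$ is injective, so $v=v'$. This proves iii). The final assertions follow from iv) and \eqref{detS}.
\end{proof}

\begin{oss}
The assertion on resonances is not empty. A real nonzero $q\in C_c^\infty(\R^3)$ has infinitely many resonances, \cite{SZ}. Taking $a$ large and $\eta_0$ small, Rouch\'e's theorem shows that the family has as many common resonances as we wish. Moreover, $D_{V_0}$ is entire. So the functions $\det S_{V_v}$ all extend to one and the same meromorphic function on the whole plane.
\end{oss}

\begin{oss}
The families are large. Since $\mathcal M$ has finite codimension in $Z_2$, the non-radial part of $\phi$ can be prescribed freely near that of $\phi^0$, up to finitely many conditions. On the other hand, we have no control of the size of $\mathcal O$ as $a\to\infty$. For this reason the argument gives neither super-exponential decay nor compact support for $v\neq0$.
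\end{oss}

\end{document}
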